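\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Minimax Regret of Empirical Bayes Denoising for Gaussian Clusters in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the denoising of $n$ Gaussian vectors in $\R^p$ whose means take at most $k$ distinct values. The benchmark is the Bayes rule of an oracle who knows the cluster centers and proportions. The centers may be unbounded or arbitrarily close, and the clusters may be arbitrarily small. For every fixed $k\ge2$, we show that the minimax total regret has exact order $p\log(n/p)\log\log(n/p)$, uniformly over all $p$ and $n$ with $n/p$ large. The same order holds in the compound and the empirical Bayes formulations, and it gives the minimax rate of score estimation for finite Gaussian mixtures. We also determine the rate when the centers share a sparse support. When $k$ grows, our bounds are linear in $k$ and differ by at most a squared iterated logarithm, provided that $n$ exceeds $k$ times the number of effective parameters. The main tool is an inequality between the Fisher divergence and the Hellinger distance of two finite mixtures which involves neither the dimension nor the location of the centers.
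\end{abstract}

\section{Introduction}

Many data sets consist of noisy measurements of a large number of units, each of which belongs to one of a few types. If the types and their frequencies were known, the best way to denoise a unit would be to report its posterior mean. Empirical Bayes methods, which go back to Robbins (1951), imitate this oracle by learning from the other units. Their excess risk over the oracle is called the regret. Unlike the mis-clustering error, the regret can be small when the clusters overlap heavily.

The regret is well understood in low dimensions. Jiang and Zhang (2009) analyzed the nonparametric maximum likelihood estimator (NPMLE) on the line, and Polyanskiy and Wu (2021) proved minimax lower bounds. Chen and Wu (2026) found the optimal regret for compactly supported priors, and Hundrieser and Manole (2026) showed that a constrained NPMLE attains it. Liu (2026) obtained sharp rates for multivariate priors under tail constraints. The exponent of the logarithm in those rates grows with the dimension.

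For means that form $k$ clusters, the closest result is due to Saha and Guntuboyina (2020). They showed that the total squared distance from the NPMLE rule to the oracle rule is at most $k$ times a power of $\log n$, and they proved a lower bound of order $k$. Their constant and their power of $\log n$ depend on the dimension. They remarked that a dimension comparable to $n$ calls for assumptions such as few and sparse atoms, and they did not pursue that case.

In high dimensions, other losses have been studied. Doss et al.\ (2023) proved that the squared Hellinger rate of density estimation is $p/n$ when the number of components and the norms of the centers are bounded. Yao, Xie and Xu (2022) considered centers with $s$ common nonzero coordinates and obtained the minimax total risk $s\log p+n\log k$ for the mean matrix when $k\log n\lesssim\log p$. That rate holds up to a constant factor, and an oracle also pays its second term in the worst case. It therefore does not measure the cost of not knowing the centers. To our knowledge, the optimal regret in high dimensions has been open even for two clusters.

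This paper determines it, and makes three contributions. First, we prove a lower bound which exceeds the number of parameters by a logarithm and an iterated logarithm. Second, we prove a regret--Hellinger inequality for finite mixtures with an absolute constant in every dimension. Third, we construct an estimator whose regret matches the lower bound for every fixed $k$. For growing $k$ a factor of at most $(\log\log n)^2$ remains between the bounds, under the sample size condition of Corollary \ref{cor}.

Section \ref{sec:model} introduces the model, the lower bound and the estimator. Section \ref{sec:theory} gives the inequality and the upper bound, and Section \ref{sec:disc} lists what remains open. The proofs are in the appendices.

\medskip
\noindent\textbf{Notations:} We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, and $\|\cdot\|_F$ for the Frobenius norm. For $J\subset[p]=\{1,\dots,p\}$, the space $\R^J$ consists of the vectors supported on $J$. The density of $N(\mu,I)$ is $\phi_\mu$, and $\phi=\phi_0$. We put
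\[
e_\mu(y)=\phi_\mu(y)/\phi(y)=\exp(\mu\cdot y-|\mu|^2/2),\qquad\text{so that}\qquad\int e_\mu^q\,\phi=e^{q(q-1)|\mu|^2/2}.
\]
The Hellinger distance is given by $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. It satisfies $H^2(f,g)\le\int|f-g|$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Model}\label{sec:model}

\subsection{Gaussian clusters and the oracle rule}

We observe
\[
Y_i=\theta_i+Z_i,\qquad Z_i\sim N(0,I_p)\ \text{ independently},\qquad i\in[n].
\]
The matrix $\Theta=[\theta_1,\dots,\theta_n]$ belongs to the set $\mathcal M_n$ of $p\times n$ matrices with at most $k$ distinct columns and at most $s$ nonzero rows. Taking $s=p$ removes the sparsity constraint. Let $G_\Theta$ be the empirical distribution of the columns. It belongs to the class $\mathcal G$ of priors that have at most $k$ atoms, all lying in one space $\R^J$ with $|J|=s$.

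For a prior $G$, let $\theta\sim G$ and $Y=\theta+Z$. The density of $Y$ is $f_G=\int\phi_\theta\,dG(\theta)$. By Tweedie's formula, the Bayes rule is
\[
m_G(y)=\E(\theta\mid Y=y)=y+\nabla\log f_G(y).
\]
Its risk is denoted by $\mmse(G)$. The compound and empirical Bayes minimax regrets are
\begin{align*}
\mathcal R^{\rm C}&=\inf_{\widehat\Theta}\sup_{\Theta\in\mathcal M_n}\big\{\E\|\widehat\Theta-\Theta\|_F^2-n\,\mmse(G_\Theta)\big\},\\
\mathcal R^{\rm EB}&=\inf_{\widehat\Theta}\sup_{G\in\mathcal G}\big\{\E\|\widehat\Theta-\Theta\|_F^2-n\,\mmse(G)\big\}.
\end{align*}
In the second line the columns of $\Theta$ are drawn independently from $G$. The functional $\mmse$ is an infimum of linear functionals and so is concave. Hence $\mathcal R^{\rm EB}\le\mathcal R^{\rm C}$.

In the empirical Bayes model, the regret for unit $i$ equals
\begin{equation}\label{eq:score}
\E\int|\widehat m(y)-m_G(y)|^2f_G(y)\,dy,
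\end{equation}
where $\widehat m(y)$ is the value of $\widehat\theta_i$ when $Y_i=y$. Thus $\mathcal R^{\rm EB}/n$ is also the minimax risk of estimating the score $\nabla\log f_G$ in $L^2(f_G)$ from $n-1$ observations.

The rates are expressed through
\[
D=ks+s\log\frac{ep}s,\qquad \ell=\log\frac nD,\qquad L=\log\frac{kn}D,\qquad \Gamma(x)=ks\log x+s\log\frac{ep}s .
\]
Here $D$ counts the effective parameters. We need one assumption.

\begin{assumption}\label{ass}
We have $k\ge2$, $1\le s\le p$ and $n\ge C_0D$, where $C_0$ is a sufficiently large absolute constant.
\end{assumption}

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:lower}
Under Assumption \ref{ass}, $\mathcal R^{\rm EB}\ge c\,\ell\,\Gamma(\ell)$.
\end{theorem}

The hard instances place a rare cluster at distance of order $\sqrt\ell$ from a large one. Two such instances that are close in Kullback--Leibler divergence have Bayes rules whose squared distance is $\ell$ times larger. This gives the factor $\ell$. In addition, the rare center has $\ell^{cs}$ essentially orthogonal positions within a given support. This gives the factor $\log\ell$.

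\begin{remark}
The iterated logarithm has the same origin as the divergence of the likelihood ratio for unbounded normal mixtures found by Hartigan (1985). In high dimensions it multiplies the whole dimension $ks$. It does not multiply the cost $s\log(ep/s)$ of choosing the support.
\end{remark}

\subsection{The estimator}\label{sec:est}

The estimator combines a coarse pilot with a Hellinger-optimal density estimate. The pilot is a variant of least squares over clustered matrices (Gao, Lu and Zhou, 2015; Yao, Xie and Xu, 2022). We replace the Frobenius norm by a norm that controls all subsets of columns at once.

Let $N'\le n$. Choose a nonempty set $A\subset[N']$, maps $z,z':A\to[k]$, and sets $J,J'\subset[p]$ of size $s$. These choices define a linear space $S$ of $p\times N'$ matrices. Its elements have columns $a_{z(i)}-b_{z'(i)}$ for $i\in A$, with $a_j\in\R^J$ and $b_j\in\R^{J'}$, and zero columns outside $A$. Let $P_S$ be the orthogonal projection onto $S$, and put
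\[
\|X\|_*=\max_{A,z,z',J,J'}\frac{\|P_SX\|_F}{\sqrt{D+|A|L}}.
\]
The \emph{pilot} of $X$ is the first element $\widetilde\Theta$ of a fixed dense sequence in $\mathcal M_{N'}$ for which $\|X-\widetilde\Theta\|_*\le1+\inf_{M\in\mathcal M_{N'}}\|X-M\|_*$.

Let $N=\lfloor n/3\rfloor$. The following steps estimate $\theta_n$.
\begin{enumerate}
\item Compute the pilot of $[Y_1,\dots,Y_N]$. Let $\mathcal U$ be the union of the closed balls of radius $22\sqrt L$ around its columns. There are at most $k$ such balls. Let $\mathcal F$ be the set of mixtures $\sum_{j=1}^kw_j\phi_{\mu_j}$ with all $w_j\ge e^{-3L}$ and all $\mu_j\in\mathcal U\cap\R^J$ for some $J$ of size $s$.
\item Let $\eta^2=C_1\Gamma(L)/n$ for a large absolute constant $C_1$. Let $\mathcal N$ be a maximal $\eta$-separated subset of $(\mathcal F,H)$. Say that $g$ \emph{beats} $f$ if
\[
\sum_{i=N+1}^{2N}\frac{g(Y_i)-f(Y_i)}{g(Y_i)+f(Y_i)}\ge0.
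\]
Let $\widehat f=f_{\widehat G}$ minimize $\mathcal D(f)=\max\{H(f,g):g\in\mathcal N\text{ beats }f\}$ over $f\in\mathcal N$.
\item Shuffle the columns of $[Y_1,\dots,Y_N,Y_n]$ uniformly at random and compute the pilot. Let $\widetilde\theta$ be its column corresponding to $Y_n$. Output the projection $\widehat\theta$ of $m_{\widehat G}(Y_n)$ onto the ball of radius $29\sqrt L$ around $\widetilde\theta$.
\end{enumerate}
Finally, define $\widehat\theta_i$ as the average of this output over the shuffle and over all orderings of the sample that put $Y_i$ last. Step 2 is a $T$-estimator in the sense of Birg\'e (2006), built on the test statistic of Suresh (2021).

\section{Theoretical Properties}\label{sec:theory}

\subsection{A dimension-free regret--Hellinger inequality}

In the next theorem $L$ is a free parameter.

\begin{theorem}\label{thm:ineq}
Let $k\ge2$ and $L\ge\max(2,\log k)$, and put $\kappa=\log\min(k,L)$. For every $p$ and all priors $G,G'$ on $\R^p$ with at most $k$ atoms,
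\[
\int\min\big\{|m_G-m_{G'}|^2,\,L\big\}\,f_G\le CL\kappa^2\big\{H^2(f_G,f_{G'})+e^{-L}\big\}.
\]
\end{theorem}

The proof reduces the claim to a weighted Bernstein inequality near each atom. In a suitable orthogonal decomposition, all partial derivatives are triangular at the same time. Integration by parts then shows that the gradient is, up to one diagonal, the triangular part of a bounded multiplication operator. Taking the triangular part costs the logarithm of the number of blocks, whatever their dimensions. We use either one block per atom or one block per polynomial degree, which explains the minimum in $\kappa$.

\begin{remark}
The inequality of Jiang and Zhang (2009) has a cubic logarithm, and its multivariate version in Saha and Guntuboyina (2020) depends on the dimension. Chen and Wu (2026) introduced the approach through polynomial approximation and weighted Bernstein inequalities. For sub-Gaussian priors on the line they obtained a factor of the form $L\log^2L$. Lemma \ref{lem:bern}(a) extends their splitting of the differentiation matrix to several variables. The additions here are the absence of any dependence on $p$, the localization that removes tail conditions, and the decomposition by atoms, which gives the factor $L$ for bounded $k$. Lee and Ma (2026) prove dimension-free comparisons among $f$-divergences of Gaussian mixtures, whereas we compare scores.
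\end{remark}

\subsection{Regret of the estimator}

We return to $L=\log(kn/D)$ and keep $\kappa=\log\min(k,L)$.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass}, the estimator of Section \ref{sec:est} satisfies, for every $\Theta\in\mathcal M_n$,
\[
\E\|\widehat\Theta-\Theta\|_F^2\le n\,\mmse(G_\Theta)+CL\,\Gamma(L)\,\kappa^2,
\qquad
\E\sum_{i=1}^n|\widehat\theta_i-m_{G_\Theta}(Y_i)|^2\le CL\,\Gamma(L)\,\kappa^2 .
\]
\end{theorem}

An accurate density estimate does not suffice by itself. A cluster with few members hardly affects the Hellinger distance, but it can be arbitrarily far from the others and so can dominate the squared error. The pilot locates the means to within $O(\sqrt L)$, apart from a total squared error of order $D$. This makes the class $\mathcal F$ compact, and it justifies the truncation at $L$ in Theorem \ref{thm:ineq}.

Theorems \ref{thm:lower} and \ref{thm:upper}, together with $\mathcal R^{\rm EB}\le\mathcal R^{\rm C}$ and $L=\ell+\log k$, give the main result.

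\begin{corollary}\label{cor}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item[(a)] Up to factors that depend only on $k$,
\[
\mathcal R^{\rm EB}\asymp\mathcal R^{\rm C}\asymp\log\frac nD\,\Big(s\log\log\frac nD+s\log\frac{ep}s\Big).
\]
In particular, for $s=p$ both regrets have order $p\log(n/p)\log\log(n/p)$.
\item[(b)] If also $n\ge kD$, then, with absolute constants,
\[
c\,\ell\,\Gamma(\ell)\le\mathcal R^{\rm EB}\le\mathcal R^{\rm C}\le C\,\ell\,\Gamma(\ell)\,\log^2\min(k,\ell).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The second bound in Theorem \ref{thm:upper} concerns the criterion of Saha and Guntuboyina (2020). Their factor $C_p(\log n)^{O(p)}$ is replaced by one that is linear in $s$ and logarithmic in $p$, and our lower bound is larger than their $k$ already for $p=1$. Their estimator has the advantages of solving a convex program and of not using $k$.

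Lemma \ref{lem:tail} gives $\mmse(G_\Theta)\le C\log k$. The first bound in Theorem \ref{thm:upper} therefore replaces the worst-case term $n\log k$ of Yao, Xie and Xu (2022) by the oracle risk of the actual configuration, with leading constant one.
\end{remark}

\section{Discussion}\label{sec:disc}

We have determined the minimax regret for any fixed number of Gaussian clusters, in every dimension and at every sparsity level. For growing $k$ the result is not exact. We do not know whether the factor $\log^2\min(k,\ell)$ in Corollary \ref{cor}(b) can be removed. Our bounds also separate further when $\log k$ is much larger than $\log(n/D)$.

The estimator uses $k$, $s$ and the noise covariance, and it is not computationally efficient. Adapting to these quantities, and finding the best regret attainable in polynomial time, are natural next questions.

\appendix

\section{Proofs for Section \ref{sec:model}}

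We begin with a tail bound that is used in both appendices.

\begin{lemma}\label{lem:tail}
Let $h=\sum_{i=1}^Kq_i\phi_{\mu_i}$, where the $q_i>0$ sum to one and the $\mu_i$ may be repeated. Put $\pi_i=q_i\phi_{\mu_i}/h$. For $R>0$, let
\[
t_j=\sum_{i:\,|\mu_i-\mu_j|>R}\pi_i\,|\mu_i-\mu_j|^2 .
\]
Then $\sum_jq_j\int t_j\phi_{\mu_j}\le6Ke^{-R^2/16}$. Consequently, if $G$ has at most $k$ atoms, $\theta\sim G$ and $Y=\theta+Z$, then
\begin{equation}\label{eq:tail}
\E\big(|m_G(Y)-\theta|^2-R^2\big)_+\le6ke^{-R^2/16}.
\end{equation}
\end{lemma}

\begin{proof}
Since $h\ge(q_i\phi_{\mu_i}q_j\phi_{\mu_j})^{1/2}$, we have
\[
q_j\int\pi_i\phi_{\mu_j}\le\sqrt{q_iq_j}\int\sqrt{\phi_{\mu_i}\phi_{\mu_j}}=\sqrt{q_iq_j}\,e^{-|\mu_i-\mu_j|^2/8}.
\]
The first claim follows from $x^2e^{-x^2/16}\le6$ and $(\sum_i\sqrt{q_i})^2\le K$. For the second, Jensen's inequality gives $|m_G-\mu_j|^2\le\sum_i\pi_i|\mu_i-\mu_j|^2\le R^2+t_j$.
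\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $r^2=\ell/32$. Let $b\le k/2$ be a positive integer. Let $\mathcal V$ be a finite set of $s$-sparse vectors such that
\begin{equation}\label{eq:V}
r\le|\mu|\le2r,\qquad|\mu-\nu|\ge2\ \ (\mu\ne\nu\in\mathcal V),\qquad|\mathcal V|\ge16,\qquad b\log|\mathcal V|\le D\log\ell .
\end{equation}
If $b>1$, we also require that $\mathcal V\subset\R^J$ for a single $J$ of size $s$. We show that $\mathcal R^{\rm EB}\ge c\,\ell\,b\log|\mathcal V|$, and then choose $b$ and $\mathcal V$. In this proof $\|\cdot\|$ is the norm of $L^2(\phi)$.

\medskip\noindent\textbf{Step 1: One rare cluster.}
Let $\epsilon^2=b\log|\mathcal V|/(4n)$. Then $\epsilon^2\le e^{-\ell}\log\ell$, so $\epsilon e^{8r^2}\le1/100$ when $C_0$ is large. For $\mu\in\mathcal V$ put
\[
w=w_\mu=\epsilon e^{-|\mu|^2/2},\qquad Q_\mu=(1-w)\delta_0+w\delta_\mu,\qquad m_\mu=m_{Q_\mu}=\frac{\mu\,we_\mu}{1-w+we_\mu}.
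\]
We have $f_{Q_\mu}\ge\phi/2$ and
\begin{equation}\label{eq:KL}
\mathrm{KL}(f_{Q_\mu}\,\|\,\phi)\le\chi^2(f_{Q_\mu}\,\|\,\phi)=w^2(e^{|\mu|^2}-1)\le\epsilon^2 .
\end{equation}
Let $a_\mu=\mu\,w_\mu e_\mu$. Then $\langle a_\mu,a_\nu\rangle=\epsilon^2(\mu\cdot\nu)e^{-|\mu-\nu|^2/2}$. For $\mu\ne\nu$ this gives $\|a_\mu-a_\nu\|^2\ge2(1-e^{-2})r^2\epsilon^2\ge(1.3\,r\epsilon)^2$. Moreover, $|m_\mu-a_\mu|\le2|\mu|w^2e_\mu|e_\mu-1|$, so
\[
\|m_\mu-a_\mu\|^2\le8|\mu|^2w^4e^{6|\mu|^2}\le32r^2\epsilon^4e^{16r^2}\le(0.06\,r\epsilon)^2 .
\]
Therefore
\begin{equation}\label{eq:sep}
\|m_\mu-m_\nu\|\ge r\epsilon\qquad(\mu\ne\nu\in\mathcal V).
\end{equation}

\medskip\noindent\textbf{Step 2: Distant copies.}
Choose points $c_1,\dots,c_b\in\R^J$, with $c_1=0$ if $b=1$. Draw $\mu_1,\dots,\mu_b$ independently and uniformly from $\mathcal V$. Let $G$ be the average over $a\in[b]$ of $Q_{\mu_a}$ translated by $c_a$. Then $G\in\mathcal G$. Put $m^{(a)}(y)=m_G(y+c_a)-c_a$.

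Suppose that every atom of every other copy is at distance more than $R\ge2r$ from $c_a$. Let $t$ be the function of Lemma \ref{lem:tail} for the atom $c_a$. The other copies have posterior probability at most $\sqrt t/R$, and $|m_{\mu_a}|\le R$. Hence $|m^{(a)}(y)-m_{\mu_a}(y)|\le2\sqrt{t(y+c_a)}$. The atom $c_a$ has weight at least $1/(2b)$, so the lemma gives $\|m^{(a)}-m_{\mu_a}\|^2\le48bke^{-R^2/16}$. We take the $c_a$ so far apart that, for all $a$ and all values of $\mu_1,\dots,\mu_b$,
\begin{equation}\label{eq:far}
\|m^{(a)}-m_{\mu_a}\|\le r\epsilon/4 .
\end{equation}

\medskip\noindent\textbf{Step 3: Fano's inequality.}
Fix an estimator and a unit $i$. Let $\widehat m$ be as in \eqref{eq:score}, and put $\widehat m_a(y)=\widehat m(y+c_a)-c_a$. Since $f_G\ge(2b)^{-1}\sum_a\phi_{c_a}$, the average regret for unit $i$ is at least $(2b)^{-1}\sum_a\E\|\widehat m_a-m^{(a)}\|^2$.

Condition on all $\mu_{a'}$ with $a'\ne a$, and compare $G$ with the prior in which $Q_{\mu_a}$ is replaced by $\delta_0$. By \eqref{eq:KL} and convexity of the divergence, the mutual information between $\mu_a$ and the data is at most $n\epsilon^2/b=\frac14\log|\mathcal V|$. By Fano's inequality and $|\mathcal V|\ge16$, every guess of $\mu_a$ is wrong with probability at least $1/2$.

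Apply this to the guess that minimizes $\|\widehat m_a-m_\mu\|$ over $\mu\in\mathcal V$. By \eqref{eq:sep} and \eqref{eq:far}, a wrong guess implies $\|\widehat m_a-m^{(a)}\|\ge r\epsilon/4$. Summing over the units yields
\[
\mathcal R^{\rm EB}\ge nr^2\epsilon^2/64=c\,\ell\,b\log|\mathcal V| .
\]

\medskip\noindent\textbf{Step 4: Two choices of $\mathcal V$.}
First let $b=\lfloor k/2\rfloor$. The shell $\{r\le|\mu|\le2r\}$ in $\R^J$ contains a ball of radius $r/2$. By comparing volumes, it contains $\lceil(r/4)^s\rceil$ points at mutual distance at least $2$. For large $C_0$ these points satisfy \eqref{eq:V} and $\log|\mathcal V|\ge\frac14s\log\ell$. Thus $\mathcal R^{\rm EB}\ge c\,\ell\,ks\log\ell$. This proves the theorem if $p/s<e^{12}$.

If $p/s\ge e^{12}$, let $b=1$. Lemma 4.10 of Massart (2007) states that for $p\ge4s$ there are at least $\exp\{0.233\,s\log(p/s)\}$ subsets of $[p]$ of size $s$ whose pairwise symmetric differences exceed $s/2$ in size. Let $\mathcal V$ consist of their indicator vectors multiplied by $r/\sqrt s$. Squared distances are at least $r^2/2\ge4$, and $\log16\le\log|\mathcal V|\le D$. Hence \eqref{eq:V} holds and $\mathcal R^{\rm EB}\ge c\,\ell\,s\log(ep/s)$. Averaging the two bounds completes the proof.
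\end{proof}

\section{Proofs for Section \ref{sec:theory}}

\subsection{Proof architecture}

Theorem \ref{thm:ineq} rests on two lemmas.

\begin{lemma}\label{lem:bern}
Let $\Psi\in C^1(\R^d)$ satisfy $|\nabla\Psi|\le\Lambda$.
\begin{enumerate}
\item[(a)] In the norm of $L^2(\phi e^{-\Psi})$, every polynomial $v$ of total degree at most $r$ satisfies
\[
\|\nabla v\|\le\big\{\sqrt r+\Lambda\big(\lceil\log_2(r+1)\rceil+2\big)\big\}\|v\| .
\]
\item[(b)] Let $|\nu_i|\le R$ and $e_{\nu_i}\in L^2(e^{-\Psi})$ for $i\in[K]$. In the norm of $L^2(e^{-\Psi})$, every $v$ in the span of the $e_{\nu_i}$ satisfies
\[
\|\nabla v\|\le\big(R+\Lambda\lceil\log_2K\rceil\big)\|v\| .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
Let $k,L,\kappa$ be as in Theorem \ref{thm:ineq}, and let $R=8\sqrt L$ and $K\le2k$. Suppose that $\nu_1=0$, $|\nu_i|\le R$, $\sigma_i\in\{-1,1\}$, $q_i>0$, $\sum_{i\le K}q_i\le1$ and $q_1\ge e^{-3L}$. Put $W=\sum_iq_ie_{\nu_i}$ and $P=\sum_i\sigma_iq_ie_{\nu_i}$. Then
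\[
\int|\nabla(P/W)|^2\phi\le CL\kappa^2\Big\{\int(P/W)^2\phi+e^{-L}\Big\}.
\]
\end{lemma}

Theorem \ref{thm:upper} needs four more. The first concerns the pilot. The next two bound the local entropy of $\mathcal F$, and the last controls Step 2 of the estimator. Except in Lemma \ref{lem:poly}, Assumption \ref{ass} is in force, so that $L$ is large, $k\le e^L$ and $e^{-L}\le D/n\le\eta^2$.

\begin{lemma}\label{lem:pilot}
Let $N'\le n$ and $\Theta\in\mathcal M_{N'}$, and let $Z$ have independent standard normal entries. The pilot $\widetilde\Theta$ of $\Theta+Z$ satisfies
\[
\E\sum_{i=1}^{N'}\big(|\widetilde\theta_i-\theta_i|^2-441L\big)_+\le CD .
\]
\end{lemma}

\begin{lemma}\label{lem:poly}
Let $F$ be a polynomial map of degree at most $r\ge1$ from $\R^q$ to a real Hilbert space. If a finite set $T\subset F(\R^q)$ is $\delta$-separated and has diameter at most $x\delta$, where $x\ge1$, then $\log|T|\le Cq\log(2rx)$.
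\end{lemma}

Covering bounds of this type are known; see Zhang and Kileel (2023). We include a short proof.

\begin{lemma}\label{lem:entropy}
Let $x\ge2$. Every $\eta$-separated subset of $(\mathcal F,H)$ with diameter at most $x\eta$ has at most $\exp\{C\,\Gamma(L)\log x\}$ elements. The constant $C$ does not depend on $\mathcal U$ or on $C_1\ge1$. In particular, $\mathcal N$ is finite.
\end{lemma}

\begin{lemma}\label{lem:T}
Fix $\mathcal U$. Suppose that the $N$ observations used in Step 2 are independent and that the average of their densities is $\bar f$. Let $\beta=\inf_{f\in\mathcal F}H(f,\bar f)$. Then $\E H^2(\widehat f,\bar f)\le C(\beta^2+\eta^2)$.
\end{lemma}

\subsection{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:bern}]
We use the classical bound for triangular truncation (Kwapie\'n and Pe\l czy\'nski, 1970). Let $T:\bigoplus_b\mathcal H_b\to\bigoplus_a\mathcal K_a$ act between orthogonal sums of $M$ spaces each, with blocks $T_{ab}$. Keeping only the blocks with $a<b$ gives an operator of norm at most $\lceil\log_2M\rceil\|T\|$. To see this, split the indices into two halves. The off-diagonal rectangle has norm at most $\|T\|$. The two remaining triangles have orthogonal domains and orthogonal ranges, so induction applies. Also, an operator with a single nonzero block diagonal has norm equal to the largest norm of its blocks.

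In both parts we have a chain of finite-dimensional spaces $V_a$, each stable under partial derivatives. Put $\mathcal H_a=V_a\ominus V_{a-1}$ and $\mathcal K_a=\mathcal H_a^d$, where the space preceding the first one is $\{0\}$. Let $T$ be the compression to these spaces of the map $v\mapsto v\nabla\Psi$. Then $\|T\|\le\Lambda$.

For (b) we may assume that the $\nu_i$ are distinct. Let $V_a=\mathrm{span}(e_{\nu_1},\dots,e_{\nu_a})$. For $v\in\mathcal H_b$ and $w\in\mathcal K_a$, integration by parts gives
\[
\langle\nabla v,w\rangle=\langle v\nabla\Psi,w\rangle-\langle v,\dv w\rangle .
\]
If $a<b$, then $\dv w\in V_a$ is orthogonal to $v$, so the block of $\nabla$ equals $T_{ab}$. If $a>b$, the block is zero. Since $\nabla v-\nu_bv\in V_{b-1}^d$, the diagonal block is $v\mapsto\nu_bv$, which has norm at most $R$. This proves (b).

For (a), let $V_a$ be the polynomials of degree at most $a$, for $0\le a\le r$. Now
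\[
\langle\nabla v,w\rangle=\langle v\nabla\Psi,w\rangle+\langle v,\,y\cdot w-\dv w\rangle .
\]
The block of $\nabla$ is zero for $a\ge b$. For $a\le b-2$ the last term vanishes, so the block equals $T_{ab}$.

For $a=b-1$, let $w$ be the projection of $\nabla v$ onto $\mathcal K_{b-1}$. Then $w-\nabla v\in V_{b-2}^d$. By Euler's identity, $y\cdot w-\dv w-bv\in V_{b-1}$. Therefore
\[
\|w\|^2=\langle\nabla v,w\rangle\le\Lambda\|v\|\|w\|+b\|v\|^2,
\]
which gives $\|w\|\le(\Lambda+\sqrt b)\|v\|$. Thus $\nabla$ is the strict triangular part of $T$, minus the first superdiagonal of $T$, plus a superdiagonal of norm at most $\Lambda+\sqrt r$. This proves (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\|\cdot\|$ be the norm of $L^2(\phi/W^2)$. We have $|\nabla\log W|\le R$, $|P|\le W$ and $W\ge e^{-3L}$. Since $\nabla(P/W)=(\nabla P-P\nabla\log W)/W$, it suffices to prove
\begin{equation}\label{eq:goal}
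\|\nabla P\|\le CR\kappa\,\big(\|P\|+e^{-L}\big).
\end{equation}

\medskip\noindent\textbf{Case 1: $k>L$.}
Write the Hermite expansion $e_\nu=\sum_{i\ge0}h_i(\cdot\,;\nu)$. Here $h_i$ is a homogeneous polynomial of degree $i$ in $\nu$, and a polynomial of degree at most $i$ in $y$. The terms are orthogonal in $L^2(\phi)$, and
\begin{equation}\label{eq:herm}
\int h_i^2\,\phi=\frac{|\nu|^{2i}}{i!},\qquad\nabla_yh_i=\nu h_{i-1}.
\end{equation}
Let $r=\lceil10R^2\rceil$, and obtain $P_r$ from $P$ by keeping the terms with $i\le r$. For $i\ge r$ we have $R^{2i}/i!\le(eR^2/i)^i\le e^{-i}$. Hence
\[
\|P-P_r\|\le e^{3L}e^{-r/2}\le e^{-L},\qquad\|\nabla P-\nabla P_r\|\le Re^{3L}e^{-(r-1)/2}\le Re^{-L}.
\]
Lemma \ref{lem:bern}(a), with $\Psi=2\log W$ and $\Lambda=2R$, gives $\|\nabla P_r\|\le CR\log L\,\|P_r\|$. This proves \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $k\le L$.}
The functions $P$ and $W$ depend only on the projection of $y$ onto the span of the $\nu_i$. We may therefore work in dimension $d\le2k\le R^2$, and we may assume $d\ge1$. Put $\rho=8R$ and
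\[
\psi(y)=\begin{cases}|y|^2/2,&|y|\le\rho,\\ \rho|y|-\rho^2/2,&|y|>\rho.\end{cases}
\]
Let $\|\cdot\|_1$ be the $L^2$ norm for the weight $(2\pi)^{-d/2}e^{-\psi}/W^2$. It dominates $\|\cdot\|$, and it is finite on each $e_{\nu_i}\le W/q_i$. Lemma \ref{lem:bern}(b), with $\Psi=\psi+2\log W$ and $\Lambda=10R$, gives $\|\nabla P\|\le\|\nabla P\|_1\le CR\log k\,\|P\|_1$.

For $|y|>\rho$ we have $\psi(y)\ge\rho^2/4+\rho|y|/4$. Using $|P|\le W$ and $|y|\ge\sum_a|y_a|/\sqrt d$, we obtain
\[
\|P\|_1^2-\|P\|^2\le e^{-\rho^2/4}\int e^{-\rho|y|/4}\,dy\le e^{-\rho^2/4}\Big(\frac{8\sqrt d}\rho\Big)^d\le e^{-2L}.
\]
This proves \eqref{eq:goal} again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
Fix $a=|A|$ and put $\tau=D+aL$. Each space $S$ has dimension at most $2ks\le2\tau$. The logarithm of the number of choices of $(A,z,z',J,J')$ is at most
\[
a\log\frac{en}a+2a\log k+2s\log\frac{ep}s\le3\tau,
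\]
because $a\log(en/a)=a(1+\ell)+a\log(D/a)\le a(1+\ell)+D$. Gaussian concentration and a union bound give, for $t\ge10$,
\[
\mathbb P(\|Z\|_*>t)\le\sum_{a\ge1}\exp\Big[\Big\{3-\frac{(t-\sqrt2)^2}2\Big\}(D+aL)\Big]\le2e^{-t^2L/4}.
\]
Let $T=2\|Z\|_*+1$. It follows that $\E T^2\le C$ and $\E(T^2-441)_+\le Ce^{-2L}$.

By the definition of the pilot, $\|\widetilde\Theta-\Theta\|_*\le T$. For any nonempty $A$, setting the columns of $\widetilde\Theta-\Theta$ outside $A$ to zero gives an element of one of the spaces $S$ associated with $A$. That element equals $P_S(\widetilde\Theta-\Theta)$. Hence
\[
\sum_{i\in A}|\widetilde\theta_i-\theta_i|^2\le T^2(D+|A|L)\qquad\text{for all }A .
\]
Take $A=\{i:|\widetilde\theta_i-\theta_i|^2>441L\}$. The sum in the lemma is then at most $T^2D+nL(T^2-441)_+$. Its expectation is at most $CD$, since $nLe^{-2L}\le ne^{-L}\le D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
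Warren's (1968) theorem states that $m\ge q$ real polynomials of degree at most $r$ in $q$ variables realize at most $(4erm/q)^q$ sign patterns in $\{-1,1\}^m$.

After a translation and a scaling, $T$ lies in the unit ball and is $1/x$-separated. Let $g$ be a standard Gaussian vector in the span of $T$, and let $g_0$ be an independent standard normal variable. For distinct $t,t'\in T$, the angle between $(t,1)$ and $(t',1)$ has sine at least $|t-t'|/2$. So $\langle g,t\rangle+g_0$ and $\langle g,t'\rangle+g_0$ have opposite signs with probability at least $1/(2\pi x)$.

Take $m=q+\lceil4\pi x\log|T|\rceil$ independent copies of $(g,g_0)$. By a union bound, with positive probability all points of $T$ receive different sign patterns. Each affine function composed with $F$ is a polynomial of degree at most $r$. With $y=q^{-1}\log|T|$, Warren's theorem gives $e^y\le4er(2+4\pi xy)$. Since $1+y\le2e^{y/2}$, this implies $e^{y/2}\le Crx$.
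\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
We cover $\mathcal F$ by cells on which the Hellinger distance is equivalent to a Hilbert norm, and then apply Lemma \ref{lem:poly} in each cell.

\medskip\noindent\textbf{Step 1: The cells.}
For $f=\sum_jw_j\phi_{\mu_j}\in\mathcal F$, record the following.
\begin{itemize}
\item The support $J$. There are at most $(ep/s)^s$ choices.
\item A ball of $\mathcal U$ containing each $\mu_j$. After ordering the atoms by ball, there are at most $4^k$ choices.
\item For each $j$, a point $\nu_j\in\R^J$ with $|\mu_j-\nu_j|\le1/L$, taken from a fixed net of the intersection of that ball with $\R^J$. There are at most $(1+44L^{3/2})^s$ choices for each $j$.
\item For each $j$, the power of two $v_j$ with $v_j\le w_j<2v_j$. There are at most $CL$ choices for each $j$.
\end{itemize}
A cell consists of the mixtures with a given record. There are at most $e^{C\Gamma(L)}$ cells.

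\medskip\noindent\textbf{Step 2: A Hilbert norm.}
Fix a cell. Put $h=\sum_jv_j\phi_{\nu_j}$, $\pi_j=v_j\phi_{\nu_j}/h$ and $d(f,g)^2=\int(f-g)^2/h$. For $f$ in the cell,
\[
\frac fh=\sum_j\pi_j\xi_j,\qquad\xi_j(y)=\frac{w_j}{v_j}\,e_{\mu_j-\nu_j}(y-\nu_j).
\]
For any functions $\xi_j$ and any nonnegative convex $\Phi$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int\Phi\Big(\sum_j\pi_j\xi_j\Big)h\le\sum_jv_j\int\Phi(\xi_j)\,\phi_{\nu_j}.
\end{equation}
Since $|\mu_j-\nu_j|\le1/L$ and $\sum_jv_j\le1$, it follows that
\[
\int(f/h)^{4L}h\le C2^{4L},\qquad\int(f/h)^{-4L}h\le C,\qquad\int(f/h)^4h\le C .
\]
Let $f$ and $g$ lie in the cell, and let $\Omega$ be the set where $f/h$ or $g/h$ is outside $[1/4,8]$. Markov's inequality gives $\int_\Omega h\le C4^{-4L}$. By the Cauchy--Schwarz inequality, $\int_\Omega\{(f+g)^2/h+f+g\}\le C4^{-2L}\le e^{-2L}$. Outside $\Omega$ we have $h\le(\sqrt f+\sqrt g)^2\le32h$. Therefore
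\begin{equation}\label{eq:equiv}
H^2(f,g)\le d(f,g)^2+e^{-2L},\qquad d(f,g)^2\le32H^2(f,g)+e^{-2L}.
\end{equation}

\medskip\noindent\textbf{Step 3: Polynomial approximation.}
Obtain $f^\flat$ from $f$ by truncating the Hermite expansion of each $e_{\mu_j-\nu_j}$ after degree $r=\lceil L\rceil$. By \eqref{eq:herm} and \eqref{eq:jensen},
\[
d(f,f^\flat)^2\le4\sum_{i>r}L^{-2i}\le e^{-2L}.
\]
The map $(w_j,\mu_j)_{j\le k}\mapsto f^\flat\in L^2(1/h)$ is a polynomial of degree at most $r+1$ in $k(s+1)$ variables.

Since $\eta\ge e^{-L/2}$, we have $e^{-L}\le\eta/10$. By \eqref{eq:equiv}, the points of our set that lie in the cell are mapped to an $\eta/2$-separated set of $d$-diameter at most $6x\eta$. By Lemma \ref{lem:poly} there are at most $\exp\{Cks\log(Lx)\}$ of them. Multiplying by the number of cells proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
Let $f\ne g$ satisfy $H(\bar f,f)\le H(f,g)/8$. Put $u=(f-g)/(f+g)$ and $\Delta=\int u^2(f+g)$, so that $\Delta\ge H^2(f,g)$. We have $\int uf=\Delta/2$ and $\int u^2f\le\Delta$. Since $|u|\le1$,
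\[
\Big(\int u^2\bar f\Big)^{1/2}\le\sqrt\Delta+H(\bar f,f)\le\frac98\sqrt\Delta,
\qquad
\Big|\int u(\bar f-f)\Big|\le H(\bar f,f)\cdot\frac{17}8\sqrt\Delta\le\frac{17}{64}\Delta .
\]
Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
\int e^{-u/10}\bar f\le1-\frac{15}{640}\Delta+\frac{81}{6400}\Delta\le1-\frac\Delta{100}.
\]
Markov's inequality and the inequality of arithmetic and geometric means now give
\begin{equation}\label{eq:test}
\mathbb P(g\text{ beats }f)\le\Big(\int e^{-u/10}\bar f\Big)^N\le\exp\{-NH^2(f,g)/100\}.
\end{equation}

Choose $f_1\in\mathcal N$ with $H(f_1,\bar f)\le\beta+2\eta$. One of $\widehat f$ and $f_1$ beats the other, so $H(\widehat f,f_1)\le\max\{\mathcal D(\widehat f),\mathcal D(f_1)\}=\mathcal D(f_1)$.

Let $t\ge8(\beta+2\eta)$, and put $y_i=2^it/\eta$ for $i\ge0$. By Lemma \ref{lem:entropy}, the number of $g\in\mathcal N$ with $2^it<H(f_1,g)\le2^{i+1}t$ is at most
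\[
\exp\{C\Gamma(L)\log(4y_i)\}\le\exp(N\eta^2y_i^2/200),
\]
provided that $C_1$ is large. By \eqref{eq:test},
\[
\mathbb P\{\mathcal D(f_1)>t\}\le\sum_{i\ge0}\exp(-4^iNt^2/200)\le2\exp(-Nt^2/200).
\]
Integrating this tail and using $1/N\le\eta^2$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}

\begin{proof}
Put $h=(f_G+f_{G'})/2$ and $u=(f_G-f_{G'})/(f_G+f_{G'})$. Then $\int u^2h\le H^2(f_G,f_{G'})$. Since $u=\tanh\{\frac12\log(f_G/f_{G'})\}$, Tweedie's formula gives $\nabla u=\frac12(1-u^2)(m_G-m_{G'})$. Treating $|u|\le1/2$ and $|u|>1/2$ separately, we find
\[
\min\{|m_G-m_{G'}|^2,L\}\le8|\nabla u|^2+4Lu^2 .
\]
As $f_G\le2h$, it suffices to show that
\begin{equation}\label{eq:main}
\int|\nabla u|^2h\le CL\kappa^2\Big\{\int u^2h+e^{-L}\Big\}.
\end{equation}

List the atoms of $G$ and $G'$ together, with repetitions if necessary. Then $h=\sum_{i=1}^Kq_i\phi_{\mu_i}$ with $K\le2k$, and $u=\sum_i\pi_i\sigma_i$. Here $\pi_i=q_i\phi_{\mu_i}/h$, and $\sigma_i$ is $1$ for atoms of $G$ and $-1$ for atoms of $G'$. Let $R=8\sqrt L$, and let $t_j$ be as in Lemma \ref{lem:tail}. That lemma gives
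\begin{equation}\label{eq:tj}
\sum_jq_j\int t_j\phi_{\mu_j}\le12e^{-3L}.
\end{equation}

Fix $j$, and put $\nu_i=\mu_i-\mu_j$ and $I=\{i:|\nu_i|\le R\}$. Define
\[
\alpha=\sum_{i\notin I}\pi_i,\qquad\pi_i'=\frac{\pi_i}{1-\alpha}\ \ (i\in I),\qquad u_j=\sum_{i\in I}\pi_i'\sigma_i .
\]
Then $|u-u_j|\le2\alpha$, and $\alpha R\le\sum_{i\notin I}\pi_i|\nu_i|\le\sqrt{t_j}$. Differentiating gives $\nabla u=\sum_i\pi_i(\sigma_i-u)\nu_i$ and $\nabla u_j=\sum_{i\in I}\pi_i'(\sigma_i-u_j)\nu_i$. Hence
\[
\nabla u=(1-\alpha)\nabla u_j+(1-\alpha)(u_j-u)\sum_{i\in I}\pi_i'\nu_i+\sum_{i\notin I}\pi_i(\sigma_i-u)\nu_i .
\]
We conclude that
\begin{equation}\label{eq:loc}
|\nabla u|\le|\nabla u_j|+4\sqrt{t_j},\qquad|u_j|\le|u|+2\sqrt{t_j},\qquad|\nabla u_j|\le2R .
\end{equation}

After translation by $\mu_j$, the function $u_j$ has the form $P/W$ of Lemma \ref{lem:local}, with the $j$th atom playing the role of $\nu_1=0$. If $q_j\ge e^{-3L}$, that lemma and \eqref{eq:loc} give
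\[
\int|\nabla u|^2\phi_{\mu_j}\le CL\kappa^2\Big\{\int(u^2+t_j)\,\phi_{\mu_j}+e^{-L}\Big\}.
\]
The remaining indices have total weight at most $2ke^{-3L}\le2e^{-2L}$. For them we use $|\nabla u|^2\le8R^2+32t_j$. Multiplying by $q_j$, summing over $j$ and applying \eqref{eq:tj} proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Write $G=G_\Theta$, and put the sample in uniformly random order. Let $\widehat\theta$ be the output of Steps 1--3. By Jensen's inequality and the definition of $\widehat\theta_i$, it suffices to prove
\begin{equation}\label{eq:target}
\E|\widehat\theta-\theta_n|^2\le\mmse(G)+C\varrho,\qquad\E|\widehat\theta-m_G(Y_n)|^2\le C\varrho,\qquad\varrho=\frac{L\kappa^2\,\Gamma(L)}n .
\end{equation}

Let $G_1$, $G_2$ and $G_3$ be the empirical distributions of the means in positions $1,\dots,N$, positions $N+1,\dots,2N$ and positions $2N+1,\dots,n$. Each has expectation $G$. Under sampling without replacement, the weight that $G_a$ gives to an atom of $G$-weight $w$ has variance at most $w/N$. Hence
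\begin{equation}\label{eq:blocks}
\E H^2(G_a,G)\le\E\chi^2(G_a\,\|\,G)\le k/N,\qquad a=1,2,3 .
\end{equation}
The same bound holds for $\E H^2(f_{G_a},f_G)$ by data processing.

\medskip\noindent\textbf{Step 1: The class $\mathcal F$ approximates $f_{G_2}$.}
If $i\le N$ and $\theta_i\notin\mathcal U$, then the corresponding term in Lemma \ref{lem:pilot} is at least $43L$. Thus $\E G_1(\mathcal U^c)\le CD/n$. Since $G_2(\mathcal U^c)\le2G_1(\mathcal U^c)+2H^2(G_1,G_2)$, the bound \eqref{eq:blocks} gives $\E G_2(\mathcal U^c)\le CD/n$.

Suppose that $G_2(\mathcal U)>0$. Condition $G_2$ on $\mathcal U$, and write the result with exactly $k$ atoms, allowing repetitions and zero weights. Replace each weight $w_j$ by $(1-ke^{-3L})w_j+e^{-3L}$. The resulting mixture belongs to $\mathcal F$, and comparing $L^1$ distances gives
\[
\inf_{f\in\mathcal F}H^2(f,f_{G_2})\le2G_2(\mathcal U^c)+2ke^{-3L}.
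\]
This bound is trivial if $G_2(\mathcal U)=0$. Its right side has expectation at most $CD/n$.

\medskip\noindent\textbf{Step 2: Hellinger risk.}
Condition on the ordering and on $Y_1,\dots,Y_N$. The observations in the second block are independent, with average density $f_{G_2}$. Lemma \ref{lem:T}, Step 1 and \eqref{eq:blocks} give
\begin{equation}\label{eq:hell}
\E H^2(f_{\widehat G},f_{G_3})\le C\,\Gamma(L)/n .
\end{equation}

\medskip\noindent\textbf{Step 3: Distance to the Bayes rule of $G_3$.}
Let $\mathcal T$ be generated by $(\theta_i,Y_i)_{i\le2N}$ and the shuffle. Both $\widehat G$ and $G_3$ are $\mathcal T$-measurable. Given $\mathcal T$, we have $\theta_n\sim G_3$ and $Y_n=\theta_n+Z_n$, and $\widehat\theta$ is a function of $Y_n$.

Put $m'=m_{G_3}(Y_n)$. Projection onto the ball in the third step of the estimator is a contraction, and the ball has diameter $58\sqrt L$. The distance from $m'$ to the ball is $(|m'-\widetilde\theta|-29\sqrt L)_+$. Therefore
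\[
|\widehat\theta-m'|\le\min\{|m_{\widehat G}(Y_n)-m'|,58\sqrt L\}+\big(|m'-\theta_n|-8\sqrt L\big)_++\big(|\widetilde\theta-\theta_n|-21\sqrt L\big)_+ .
\]
We bound the second moments of the three terms, using $(a-b)_+^2\le(a^2-b^2)_+$ for $a,b\ge0$.
\begin{itemize}
\item The first is at most $C\varrho$. This follows from Theorem \ref{thm:ineq}, applied given $\mathcal T$, together with \eqref{eq:hell} and $e^{-L}\le D/n$.
\item The second is at most $6ke^{-4L}\le CD/n$, by \eqref{eq:tail} applied given $\mathcal T$.
\item The third is at most $CD/(N+1)$ by Lemma \ref{lem:pilot}. Indeed, the $N+1$ pairs $(\theta_i,Y_i)$ that enter the second pilot are exchangeable, and the shuffle treats them symmetrically. So the $N+1$ terms in that lemma have equal expectations.
\end{itemize}
Thus $\E|\widehat\theta-m'|^2\le C\varrho$.

\medskip\noindent\textbf{Step 4: Conclusion.}
Since $m'=\E(\theta_n\mid\mathcal T,Y_n)$ and $\mmse$ is concave,
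\[
\E|\widehat\theta-\theta_n|^2=\E\,\mmse(G_3)+\E|\widehat\theta-m'|^2\le\mmse(G)+C\varrho .
\]
This is the first claim in \eqref{eq:target}. For the second, put $m=m_G(Y_n)$ and note that
\[
|m'-m|\le\min\{|m'-m|,16\sqrt L\}+\big(|m'-\theta_n|-8\sqrt L\big)_++\big(|m-\theta_n|-8\sqrt L\big)_+ .
\]
The first term has second moment at most $C\varrho$, by Theorem \ref{thm:ineq} applied given $\mathcal T$ and by \eqref{eq:blocks}. The other two are bounded by \eqref{eq:tail}; for the last one we use that $\theta_n\sim G$ unconditionally. Hence $\E|m'-m|^2\le C\varrho$, and Step 3 completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=1pt}
\item Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42.
\item Chen, J. and Wu, Y. (2026). Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
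\item Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51.
\item Gao, C., Lu, Y. and Zhou, H. H. (2015). Rate-optimal graphon estimation. \emph{Ann. Statist.} 43.
\item Hartigan, J. A. (1985). A failure of likelihood asymptotics for normal mixtures. \emph{Proc. Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol. II.
\item Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
\item Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37.
\item Kwapie\'n, S. and Pe\l czy\'nski, A. (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34.
\item Lee, J. and Ma, C. (2026). Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures. arXiv:2610.25070.
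\item Liu, J. (2026). Sharp minimax rates for estimating Gaussian mixture scores under tail constraints. arXiv:2612.20249.
\item Massart, P. (2007). \emph{Concentration Inequalities and Model Selection}. Springer.
\item Polyanskiy, Y. and Wu, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.
\item Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symposium}.
\item Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.} 48.
\item Suresh, A. T. (2021). Robust hypothesis testing and distribution estimation in Hellinger distance. \emph{Proc. AISTATS}.
\item Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133.
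\item Yao, D., Xie, F. and Xu, Y. (2022). Bayesian sparse Gaussian mixture model in high dimensions. arXiv:2207.10301.
\item Zhang, Y. and Kileel, J. (2023). Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116.
\end{list}

\end{document}
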